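# Essential 1s in permutation tableaux: a q-refinement of Burstein's theorem and its extension to conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burstein proved that doubly essential 1s and empty rows of permutation tableaux, counted together, are distributed like cycles of permutations, jointly with rows and weak excedances. We strengthen this in two directions. First, we prove a set-valued q-refinement that also records unrestricted rows and superfluous 1s, and we obtain a continued fraction. Second, we show that the law of the set of doubly essential cells is asymptotically the same on every conjugacy class with $o(n^{1/3}/\log n)$ cycles. It follows that the matrix in Burstein's third open problem is asymptotically of rank one.

## 1. Known and new results

### Definitions

Split $[n]$ into *row labels* and *column labels*. The cells are the pairs $(i,j)$ with $i$ a row, $j$ a column and $i<j$. Row labels increase downwards and column labels increase leftwards. A *permutation tableau* $T\in\mathrm{PT}_n$ is such a shape, filled with 0s and 1s so that

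- every column contains a 1, and
- no 0 has both a 1 above it and a 1 to its left (the *hinge rule*).

A 1 is *essential* if it is topmost in its column or leftmost in its row, and *doubly essential* if it is both. We write:

- $\mathrm{Row}(T)$ for the set of rows, which determines the shape;
- $\mathrm{Emp}(T)$ for the set of *empty* rows, those with no 1;
- $\mathrm{Root}(T)$ for the set of rows that are empty or contain a doubly essential 1;
- $\mathrm{Unr}(T)$ for the set of *unrestricted* rows, those with no 0 lying below a 1;
- $\mathrm{dess}(T)$ for the number of doubly essential 1s;
- $\mathrm{so}(T)$ for the number of *superfluous* (non-topmost) 1s.

For $\sigma\in S_n$, let $\mathrm{Wex}$, $\mathrm{Fix}$, $\mathrm{Cmin}$ and $\mathrm{Rec}$ be the sets of weak excedances ($\sigma(i)\ge i$), fixed points, cycle minima and *records* (positions of left-to-right maxima). Put $[h]_q=1+q+\dots+q^{h-1}$.

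### Known results

Burstein [B] settled a conjecture of Steingrímsson and Williams [SW] by proving the equidistribution
$$(|\mathrm{Root}|,|\mathrm{Row}|)\sim(\mathrm{cyc},\mathrm{wex}).\tag{1}$$
His bijection erases the inessential 1s and follows zigzag paths in the resulting *bare tableau*. It sends $(\mathrm{Row},\mathrm{Emp},\mathrm{Root})$ to $(\mathrm{Wex},\mathrm{Fix},\mathrm{Cmin})$. Related bijections appear in [N, CK], and Cho and Park [CP] extended the result to type B.

The zigzag bijection $\Phi:\mathrm{PT}_n\to S_n$ of [SW] uses all the 1s. It sends $(\mathrm{Row},\mathrm{Emp},\mathrm{Unr},\mathrm{so})$ to $(\mathrm{Wex},\mathrm{Fix},\mathrm{Rec},\mathrm{cr})$, where $\mathrm{cr}$ is Corteel's crossing number [C]. Corteel and Williams [CW] counted tableaux of each shape by unrestricted rows and superfluous 1s. Zigzag maps have recently been extended to rhombic tableaux [CKMN].

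Neither bijection controls both groups of statistics. The all-ones $2\times2$ tableau has one root row, but its image under $\Phi$ is $3412$, with two cycles. The tableau with rows $01/11/11$ has three unrestricted rows, but Burstein's map sends it to $43512$, with two records. To my knowledge, the joint distribution of $\mathrm{Root}$ with either $\mathrm{so}$ or $\mathrm{Unr}$ has not been determined before, nor has its distribution on conjugacy classes.

### An exact refinement

We use a variant of the crossing number. Suppose $\sigma^{-1}(i)>i$. Put $e(i)=\sigma^{t-1}(i)$, where $t\ge1$ is least with $\sigma^t(i)\le i$. Move upwards cyclically through $[n]$ from $e(i)$, included, to $\sigma^{-1}(i)$, excluded. Let $c(i)$ be the number of elements of $\{b>i:\sigma(b)\le i\}$ met on the way; it is $0$ if $e(i)=\sigma^{-1}(i)$. Define
$$\mathrm{ccr}(\sigma)=\#\{(a,i):a<i\le\sigma(a)<\sigma(i)\}+\sum_{i:\ \sigma^{-1}(i)>i}c(i).$$
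Starting each count at $i$ instead of $e(i)$ would give $\mathrm{cr}(\sigma)$.

**Theorem 1.** For every $n$, the quintuple $(\mathrm{Row},\mathrm{Emp},\mathrm{Root},\mathrm{Unr},\mathrm{so})$ on $\mathrm{PT}_n$ has the same distribution as $(\mathrm{Wex},\mathrm{Fix},\mathrm{Cmin},\mathrm{Rec},\mathrm{ccr})$ on $S_n$. Moreover,
$$\sum_{n\ge0}z^n\sum_{T\in \mathrm{PT}_n}x^{\mathrm{dess}}y^{|\mathrm{Row}|}f^{|\mathrm{Emp}|}u^{|\mathrm{Unr}|}q^{\mathrm{so}}
=\cfrac1{1-b_0z-\cfrac{\lambda_1z^2}{1-b_1z-\cfrac{\lambda_2z^2}{\ddots}}},\tag{2}$$
where $b_0=yfu$ and, for $h\ge1$,
$$G_h=[h-1]_q+uq^{h-1},\qquad b_h=[h]_q+y(f+qG_h),\qquad \lambda_h=y\,(x+q[h-1]_q)\,G_h.$$

Taking the cardinalities of two of the five coordinates gives (1).

**Corollary 2.**

(a) The triple $(\mathrm{Row},\mathrm{Root},\mathrm{so})$ is equidistributed with $(\mathrm{Wex},\mathrm{Rec},\mathrm{nest})$. Here $\mathrm{nest}$ counts the pairs $(a,b)$ with $a<b\le\sigma(b)<\sigma(a)$ or $\sigma(b)<\sigma(a)<a<b$.

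(b) On tableaux of any fixed shape, the pair of sets $(\mathrm{Root},\mathrm{Unr})$ has a symmetric distribution.

### Burstein's theorem on a single conjugacy class

Let $D(\pi)$ be the set of cells of $\Phi^{-1}(\pi)$ that hold doubly essential 1s. Let $Q_\mu$ be the law of $D(\pi)$ for $\pi$ uniform of cycle type $\mu$, and let $Q$ be its law for $\pi$ uniform in $S_n$. Write $d_{TV}$ for total variation distance.

**Theorem 3.** There is an absolute constant $C$ such that, for $n\ge2$ and every partition $\mu$ of $n$ with $k$ parts,
$$d_{TV}(Q_\mu,Q_{(n)})\le C\,\frac{k\log n}{n^{1/3}},\qquad d_{TV}(Q_\mu,Q)\le C\,\frac{(k+\log n)\log n}{n^{1/3}}.$$

Under $Q$, the number $|D|$ has the law of the number of nontrivial cycles of a uniform permutation. By Theorem 3, this stays true asymptotically when the entire cycle type of $\pi$ is prescribed, provided $k=o(n^{1/3}/\log n)$.

Burstein's third open problem concerns the matrix that counts derangements $\pi$ by the numbers of essential 1s in their bare tableau and in their permutation tableau. These numbers are $n-\mathrm{cyc}(\pi)$ and $n-|D(\pi)|$. Up to reindexing, the matrix is therefore
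$$A_n(c,k)=\#\{\pi\in S_n:\ \mathrm{Fix}(\pi)=\varnothing,\ \mathrm{cyc}(\pi)=c,\ |D(\pi)|=k\}.$$
Let $d_n$ be the number of derangements, and $p_n(c)$ the proportion of them with $c$ cycles. The derangement form of Burstein's theorem says that both marginals of $A_n/d_n$ equal $p_n$. We determine the joint law asymptotically.

**Theorem 4.** We have
$$\sum_{c,k}\left|\frac{A_n(c,k)}{d_n}-p_n(c)p_n(k)\right|=O\!\left(\frac{\log^2n}{n^{1/3}}\right).$$
Also, for $1\le k\le n/2$,
$$\sum_c(-1)^cA_n(c,k)=(-1)^k\,2^{n-2k}\binom{n-k-1}{k-1}.$$

We do not claim that the exponent $1/3$ is optimal.

## 2. Proof of Theorem 1 and Corollary 2

We refine the corner recurrence of [CW] and solve it with matrices. We then interpret the matrices through the histories of Foata–Zeilberger [FZ] and Biane [Bi]. For the counting of cycles in such histories, see also [SZ, De].

### 2.1. A recurrence for tableaux

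The *type* of a tableau is the word of length $n$ whose $i$th letter is

- $E$ if $i$ is a column;
- $F_s$ if $i$ is an empty row;
- $R_s$ if $i$ is a nonempty root row;
- $N_s$ if $i$ is any other row.

Here $s=+$ if the row is unrestricted and $s=-$ otherwise. Let $Z(w)$ be the sum of $q^{\mathrm{so}(T)}$ over tableaux of type $w$, and extend $Z$ linearly. Clearly
$$Z(\varnothing)=1,\qquad Z(Ew)=0,\qquad Z(wF_+)=Z(w),\qquad Z(wX)=0\tag{3}$$
for every row letter $X\ne F_+$.

**Lemma 5.** The following substitutions, made anywhere in a word, preserve $Z$:
$$\begin{aligned}
F_+E&=0,\qquad F_-E=E,\\
R_sE&=qER_s+R_s+F_s,\\
N_sE&=qEN_s+N_s+qEF_s.
\end{aligned}\tag{4}$$

*Proof.* A row letter followed by $E$ corresponds to a corner cell, which is rightmost in its row and lowest in its column. There are three cases.

*The corner holds 0.* Its column has a 1 above it, so its row is restricted. By the hinge rule the row is empty. Delete the row. Conversely, an empty row has a 0 in its corner. This gives the first line of (4).

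*The corner holds the only 1 of its column.* Delete the column, which does not change $\mathrm{so}$. If the row contains another 1, it keeps its letter. Otherwise its letter changes from $R_s$ to $F_s$.

*The corner holds a superfluous 1.* Delete the cell. This exchanges the row and column labels and lowers $\mathrm{so}$ by one. If the row contains another 1, it keeps its letter. Otherwise its letter changes from $N_s$ to $F_s$.

Each operation preserves the letters of all other rows, and can be reversed on every tableau of the resulting type. This proves (4). ∎

Every nonempty word starts with $E$, ends with a row letter, or contains a row letter followed by $E$. So (3) and (4) determine $Z$, by induction on the length plus the number of cells.

### 2.2. A matrix solution

Put $g_+(h)=q^h$ and $g_-(h)=[h]_q$ for $h\ge0$, and $g_\pm(-1)=0$. Define matrices indexed by $0,1,2,\dots$, with unlisted entries zero:
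$$E_{h,h}=[h]_q,\qquad E_{h+1,h}=1,\qquad (R_s)_{h,h+1}=g_s(h),$$
$$(F_+)_{0,0}=1,\qquad F_-=I-F_+,\qquad N_s=qER_s.$$
Thus $(N_s)_{h,h}=qg_s(h-1)$ and $(N_s)_{h-1,h}=q[h-1]_q\,g_s(h-1)$.

Row $0$ of $E$ vanishes, which gives the first line of (4). The second line, at the entries $(h,h+1)$ and $(h,h)$, amounts to the identities
$$[h+1]_q=q[h]_q+1,\qquad g_s(h)=qg_s(h-1)+(F_s)_{h,h}.$$
Multiplying the second line on the left by $qE$ gives the third.

Column $0$ of each of $F_-,R_s,N_s$ vanishes, so the $(0,0)$ entries of matrix products also satisfy (3). Therefore
$$Z(w_1\cdots w_n)=(w_1\cdots w_n)_{0,0}.\tag{5}$$

### 2.3. The same matrices count permutations

Define the type of $\sigma$ in the same way, using $\mathrm{Wex},\mathrm{Fix},\mathrm{Cmin},\mathrm{Rec}$ in place of $\mathrm{Row},\mathrm{Emp},\mathrm{Root},\mathrm{Unr}$.

Build the directed graph $a\to\sigma(a)$ by adding the vertices $n,n-1,\dots,1$ in turn. The graph induced on $\{i+1,\dots,n\}$ consists of cycles and some number $h=h_i$ of paths, where isolated vertices count as paths. The first vertices of these paths are the $b>i$ with $\sigma^{-1}(b)\le i$. The last vertices are the $b>i$ with $\sigma(b)\le i$.

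The new vertex $i$ receives either a loop, or an optional arc to a first vertex together with an optional arc from a last vertex. Permutations correspond bijectively to the sequences of such choices with $h_n=h_0=0$.

Give step $i$ the weight $q^m$, where $m$ is the contribution of the index $i$ to the two terms of $\mathrm{ccr}$.

*Outgoing arcs.* If $i$ receives an outgoing arc, the first term counts the first vertices smaller than $\sigma(i)$, plus one if $i$ receives no incoming arc. Also, $i$ is a record exactly when $\sigma(i)$ is the largest first vertex. Apart from the possible extra factor $q$, the choice of $\sigma(i)$ therefore has total weight $g_+(h-1)$ for a record and $g_-(h-1)$ otherwise.

*Incoming arcs.* As $\sigma^{-1}(i)$ ranges over the last vertices, $e(i)$ stays fixed and $c(i)$ takes each of the values $0,\dots,h-1$ once. If there is also an outgoing arc, then $e(i)$ is the last vertex of the path starting at $\sigma(i)$. In that case $c(i)=0$ exactly when a cycle closes, that is, when $i$ is a cycle minimum.

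The possible steps are as follows.

| Arcs added at $i$ | $h_{i-1}$ | Letter | Total weight |
|---|---|---|---|
| none | $h+1$ | $E$ | $1$ |
| incoming only | $h$ | $E$ | $[h]_q$ |
| loop | $h$ | $F_+$ if $h=0$, else $F_-$ | $1$ |
| outgoing only | $h$ | $N_s$ | $qg_s(h-1)$ |
| both, closing a cycle | $h-1$ | $R_s$ | $g_s(h-1)$ |
| both, joining two paths | $h-1$ | $N_s$ | $q[h-1]_q\,g_s(h-1)$ |

These weights are exactly the $(h_{i-1},h_i)$ entries of our matrices. So the sum of $q^{\mathrm{ccr}}$ over permutations of type $w$ equals (5). This proves the equidistribution.

By (5), the coefficient of $z^n$ on the left of (2) is $(J^n)_{0,0}$, where
$$J=E+y\big(f(uF_++F_-)+x(uR_++R_-)+uN_++N_-\big).$$
This matrix is tridiagonal, with $J_{h,h}=b_h$ and $J_{h-1,h}J_{h,h-1}=\lambda_h$. Decomposing weighted Motzkin paths at their returns, as in [F], gives (2). ∎

### 2.4. Proof of Corollary 2

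(a) The matrices of the root letters sum to a matrix with $1$ at $(h,h)$ and $[h]_q$ at $(h-1,h)$. For $N_++N_-$, these entries are $q[h]_q$ and $q[h-1]_q[h]_q$.

To count nestings in §2.3, charge to step $i$ the first vertices larger than $\sigma(i)$ when $\sigma(i)\ge i$, and the last vertices larger than $\sigma^{-1}(i)$ when $\sigma^{-1}(i)>i$. A weak excedance is a record exactly when its first charge is zero.

Steps with $\sigma(i)<i$ again give $E$. A loop or a lone outgoing arc gives the weights $1,q,\dots,q^h$, with weight $1$ for the record. Two arcs give total weight $[h]_q$ for a record and $q[h-1]_q[h]_q$ otherwise. So the matrices agree.

(b) At $q=1$ we have $F_-+R_-=N_+$. Thus restricted root rows and unrestricted non-root rows have the same matrix, and (5) gives the symmetry. ∎

## 3. Reading the essential 1s from the permutation

Constructions of $\Phi^{-1}$ appear in [SW, B, BE]. We need the following non-recursive criterion. To *sort the window* $[i,j]$ means to rearrange $\pi(i),\dots,\pi(j)$ increasingly within the positions $i,\dots,j$.

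**Proposition 6.** Let $\pi=\Phi(T)$ and $i<j$.

(a) The pair $(i,j)$ is the cell of the topmost 1 of a column if and only if $\pi(i)>\pi(j)$ and sorting $[i,j]$ makes the value $\pi(j)$ a fixed point.

(b) It is the cell of the leftmost 1 of a row if and only if $\pi(i)>\pi(j)$ and sorting $[i,j]$ makes the value $\pi(i)$ a fixed point.

*Proof.* We use Burstein's column decomposition [B, §2], which can be taken as the definition of $\Phi$. Put $\pi_0=\mathrm{id}$. If $m$ is a row, put $\pi_m=\pi_{m-1}$. If $m$ is a column with 1s in rows $i_1<\dots<i_r$, put
$$\pi_m=\pi_{m-1}\circ(i_1\ \cdots\ i_r\ m).$$
Then $\pi=\pi_n$. We call $i_1<\dots<i_r<i_{r+1}=m$ the *chain* of $m$.

We first show by induction that the records of $\pi_m$ in $[m]$ are the unrestricted rows of the subtableau $T_m$ on the labels $[m]$. If $m$ is a row, both sets gain $m$.

If $m$ is a column, the hinge rule shows that $i_1,\dots,i_r$ are unrestricted in $T_{m-1}$. Hence
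$$\text{the chain of $m$ consists of records of }\pi_{m-1}.\tag{6}$$
So $\pi_m(i_t)=\pi_{m-1}(i_{t+1})$ exceeds every other entry of $\pi_m$ before position $i_{t+1}$, and $\pi_m(i_r)=m$. The records of $\pi_m$ in $[m]$ are thus $i_1,\dots,i_r$ and the old records before $i_1$. These are the unrestricted rows of $T_m$, which completes the induction.

By (6), the entry in a row position $i$ starts at $i$ and strictly increases at each 1 of that row. The entry in a column position $j$ changes only at step $j$, when it becomes less than $j$.

For a value $v$ in the window $[i,j]$ of a permutation $\tau$, put
$$\Delta_\tau(v)=\#\{k<i:\tau(k)>v\}-\#\{k>j:\tau(k)<v\}.$$
Counting the values below $v$ shows that sorting the window moves $v$ to position $v+\Delta_\tau(v)$.

*Necessity.* Suppose $(i,j)$ holds a topmost 1 and put $v=\pi(j)$, or it holds a leftmost 1 and put $v=\pi(i)$. In both cases
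$$\pi(i)\ge\pi_j(i)>\pi_j(j)=\pi(j).$$
Also $v\le j$, and $v$ does not move after step $j$. Both counts in $\Delta_{\pi_j}(v)$ vanish: the first by the description of records above, and the second because $\pi_j$ fixes every $k>j$.

Consider a later column $m$ with chain starting at $i_1$, and put $w=\pi_{m-1}(i_1)$. By (6), every chain position $p\ge i$ has $\pi_{m-1}(p)\ge\pi_{m-1}(i)\ge v$. Since $v$ does not move, in fact $\pi_{m-1}(p)>v$.

If $i_1<i$, the set of entries before position $i$ loses $w$ and gains a value greater than $v$. If $i_1\ge i$, that set is unchanged and $w>v$. So the first count in $\Delta$ increases by $\mathbf 1_{w<v}$.

The second count increases by the same amount. Indeed, position $m$ changes from $m$ to $w$, while rows beyond $j$ always carry values greater than $j$. Hence $\Delta_\pi(v)=0$.

*Sufficiency.* The condition in (a) forces $\pi(j)<j$, so $j$ is a column. For fixed $j$, the count $\#\{k<i:\pi(k)>\pi(j)\}$ strictly increases along the positions $i$ with $\pi(i)>\pi(j)$. So at most one $i$ satisfies the condition. By necessity, it is the row of the topmost 1.

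Likewise, the condition in (b) forces $\pi(i)>i$, so $i$ is a nonempty row. The count $\#\{k>j:\pi(k)<\pi(i)\}$ strictly decreases along the positions $j$ with $\pi(j)<\pi(i)$, so $j$ is unique. ∎

Four consequences follow directly.

- **(W1)** If $(i,j)$ holds a topmost 1, then $i\le\pi(j)$.
- **(W2)** If $(i,j)\in D(\pi)$, then every value between $\pi(j)$ and $\pi(i)$ occurs in the window $[i,j]$.
- **(W3)** If $a<b$, then $D(\pi)$ and $D(\pi\circ(a\ b))$ differ only in cells with a coordinate in $[a,b]$. Indeed, every other window keeps its end entries and its set of entries.
- **(W4)** Reverse-complementation of $\pi$ acts on $D(\pi)$ by $(i,j)\mapsto(n+1-j,\,n+1-i)$.

## 4. Proof of Theorem 3

We merge cycles by transpositions, an idea used by Kammoun [K], and we work in Dubach's geometric model of a conjugacy class [Du]. To keep $D$ unchanged, we transpose only nearby positions. Lemma 7 shows that this restriction barely biases the permutation. Lemma 8 shows that such a transposition rarely changes $D$.

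We may assume that $n$ is large. Put $L=\log n$ and let $1/n\le\delta<1/2$. All implied constants are absolute.

Let $\Omega$ be an $n$-set, and let $(U_x)_{x\in\Omega}$ be independent and uniform on $[0,1]$. Let $\mathrm{rk}\,x$ be the rank of $U_x$. For a permutation $\tau$ of $\Omega$, define $\pi_\tau\in S_n$ by
$$\pi_\tau(\mathrm{rk}\,x)=\mathrm{rk}(\tau x).$$
Then $\pi_\tau$ is uniform among permutations with the cycle type of $\tau$. For $s\ne t$, define
$$H_{st}=\{(U_t-U_s)\bmod 1\in(0,\delta)\},$$
an event of probability $\delta$.

**Lemma 7.** Let $\mathcal O$ be the orbit of the ordered pair $(s,t)$ under the centralizer of $\tau$. Conditioning on $H_{st}$ changes the law of $\pi_\tau$ by at most $(\delta|\mathcal O|)^{-1/2}$ in total variation.

*Proof.* Put $W=\sum_{(x,y)\in\mathcal O}\mathbf 1_{H_{xy}}$. Events belonging to different unordered pairs are pairwise independent, even when the pairs share an element. The events $H_{xy}$ and $H_{yx}$ are disjoint. Hence $\operatorname{Var}W\le\mathbb EW=\delta|\mathcal O|$.

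Permuting the coordinates of $U$ by an element of the centralizer does not change $\pi_\tau$. So for every $S\subseteq S_n$,
$$\mathbb P(\pi_\tau\in S\mid H_{st})=\mathbb E[\mathbf 1_{\pi_\tau\in S}\,W]\big/\mathbb EW.$$
This differs from $\mathbb P(\pi_\tau\in S)$ by at most $\mathbb E|W/\mathbb EW-1|\le(\mathbb EW)^{-1/2}$. ∎

**Lemma 8.** Suppose $\tau$ has at most $n/2$ fixed points. Given $H_{st}$, the probability that $U_s<U_t$ and some cell of $D(\pi_\tau)$ has a coordinate in $[\mathrm{rk}\,s,\mathrm{rk}\,t]$ is
$$O\!\left(L^3\Big(\delta+\frac1{n\delta}\Big)\right).$$

*Proof.* The map $U\mapsto1-U$ reverse-complements $\pi_\tau$ and exchanges the roles of $s$ and $t$. By (W4), it suffices to treat column coordinates.

Given $H_{st}$, the variables $\beta=U_t$ and $\theta=(U_t-U_s)\bmod1$ are independent and uniform on $[0,1]$ and $(0,\delta)$. At a cost of $1/n+1/(n\delta)$, assume that $1-\beta\ge1/n$ and $\theta\ge1/n$. Condition on $\alpha=U_s<\beta$ and on $\beta$, and put
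$$\gamma=\frac{28L}{n(1-\beta)}.$$

*Step 1: a gap estimate.* Let $\mathcal G$ be the event that every open subinterval of $[0,1]$ of length greater than $\gamma$ contains some $U_{\tau x}$ with $U_x>\beta$.

A cycle of length $\ell\ge2$ contains at least $\ell/3$ disjoint pairs $\{x,\tau x\}$. So there are at least $n/6-2\ge n/7$ disjoint such pairs avoiding $s$ and $t$. A given subinterval of length $\gamma/2$ therefore contains no suitable $U_{\tau x}$ with probability at most
$$\big(1-(1-\beta)\gamma/2\big)^{n/7}\le n^{-2}.$$
A union bound over a grid of at most $2/\gamma\le n$ such intervals gives $\mathbb P(\mathcal G^c)\le1/n$.

If $U_{\tau y}<U_y$, then $\mathrm{rk}\,y$ is a column. Define $p(y)\in\Omega$ so that the topmost 1 of this column lies in row $\mathrm{rk}\,p(y)$. Then $U_{\tau p(y)}>U_{\tau y}$. Call $y$ *bad* if
$$U_y\in[\alpha,\beta],\qquad U_{\tau y}<U_y,\qquad U_{\tau p(y)}-U_{\tau y}\le\gamma.$$
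On $\mathcal G$, property (W2) shows that a doubly essential 1 in a column of $[\mathrm{rk}\,s,\mathrm{rk}\,t]$ produces a bad element.

*Step 2: one element.* Fix $y$. Condition also on $\eta=U_y\in[\alpha,\beta]$ and $\xi=U_{\tau y}<\eta$. Put $\zeta=\alpha$ if $\xi<\alpha$, and $\zeta=\eta$ otherwise. The interval $(\xi,\zeta)$ contains none of the conditioned coordinates.

Consider the disjoint events
$$B_x=\{p(y)=x,\ \ U_{\tau x}\in(\xi,\zeta)\}.$$
By Proposition 6(a) and (W1), $B_x$ holds exactly when $U_x\le\xi<U_{\tau x}<\zeta$ and
$$\#\{w:U_w<U_x,\ U_{\tau w}>\xi\}=\#\{w:U_w>\eta,\ U_{\tau w}<\xi\}.$$
On this event $\tau x\ne x$, and $U_{\tau x}$ is an unconditioned coordinate. Moving it within $(\xi,\zeta)$ changes none of its comparisons with $U_x$, $\xi$ or $\eta$. Hence, given $B_x$, it is uniform on $(\xi,\zeta)$.

Put $\psi(r)=\min(1,\gamma/|r|)$. Summing over $x$ when $\gamma<\zeta-\xi$, and using the trivial bound otherwise, gives
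$$\mathbb P(y\text{ is bad}\mid\alpha,\beta,\xi,\eta)\le\psi(\zeta-\xi)\le\psi(\alpha-\xi)+\psi(\eta-\xi).\tag{7}$$

*Step 3: summation.* First suppose $\tau y\notin\{y,s,t\}$. Given $\alpha$ and $\beta$, the variable $\xi$ is uniform and independent of $\eta$. Since $\gamma\ge1/n$, the right side of (7) integrates over $\xi$ to $O(\gamma L)$. Also
$$\sum_y\mathbb P(U_y\in[\alpha,\beta])\le n\delta+2\le3n\delta.$$
So these elements contribute $O(n\delta\gamma L)$ in total.

If $\tau y\in\{y,t\}$, then $y$ cannot be bad. There remains $y=\tau^{-1}s$. If $y\notin\{s,t\}$, it is bad with probability at most $\delta$. If $y=t$, the first inequality in (7) gives the bound $\gamma/\theta$.

The conditional probability that some element is bad is thus
$$O(n\delta\gamma L+\delta+\gamma/\theta).$$
Finally,
$$\mathbb E[\gamma\,\mathbf 1_{1-\beta\ge1/n}]=28L^2/n,\qquad \mathbb E[\theta^{-1}\mathbf 1_{\theta\ge1/n}]\le L/\delta.$$
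Integrating over the independent variables $\beta$ and $\theta$ proves the lemma. ∎

**Proof of Theorem 3.** We may assume $k\le n/2$, since otherwise the bounds are trivial.

Let $\rho$ have at most $k$ cycles. Choose $s$ and $t$ in distinct cycles, of lengths $\ell_1$ and $\ell_2$. In $\rho'=\rho\circ(s\ t)$ these cycles merge into one of length $M=\ell_1+\ell_2$, and
$$\pi_{\rho'}=\pi_\rho\circ(\mathrm{rk}\,s\ \ \mathrm{rk}\,t).$$
Rotating cycles shows that the orbit of $(s,t)$ has at least $\ell_1\ell_2\ge M/2$ elements under the centralizer of $\rho$. It has at least $M$ elements under the centralizer of $\rho'$.

Given $H_{st}$, we have $U_s>U_t$ with probability at most $\delta$. By (W3) and Lemma 8, applied to both $\rho$ and $\rho'$,
$$\mathbb P\big(D(\pi_\rho)\ne D(\pi_{\rho'})\mid H_{st}\big)=O\big(L^3\delta+L^3/(n\delta)\big).$$
Apply Lemma 7 to both permutations and take $\delta=n^{-1/3}L^{-2}$. The unconditioned laws of $D(\pi_\rho)$ and $D(\pi_{\rho'})$ are then at distance
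$$O\!\left((\delta M)^{-1/2}+L^3\delta+\frac{L^3}{n\delta}\right)=O\!\left(n^{-1/3}L\sqrt{n/M}\right).\tag{8}$$

Now merge the parts $\mu_1\ge\dots\ge\mu_k$ in this order. The merge that adds $\mu_r$ has $M=\mu_1+\dots+\mu_r\ge rn/k$. Since $\sum_{r=2}^k\sqrt{k/r}\le2k$, summing (8) gives the first bound of the theorem.

A uniform permutation has $1+\frac12+\dots+\frac1n=O(L)$ cycles on average. Averaging the first bound gives $d_{TV}(Q,Q_{(n)})=O(n^{-1/3}L^2)$. The second bound follows by the triangle inequality. ∎

## 5. Proof of Theorem 4

Let $\pi$ be a uniform derangement, and let $P(\mu)$ be the probability that it has cycle type $\mu$. The law of $D(\pi)$ is $Q'=\sum_\mu P(\mu)Q_\mu$. The distance between the joint law of $(\text{cycle type},D)$ and the product of its marginals is
$$\sum_\mu P(\mu)\,d_{TV}(Q_\mu,Q')\le2\sum_\mu P(\mu)\,d_{TV}(Q_\mu,Q_{(n)})\le\frac{2C\log n}{n^{1/3}}\;\mathbb E\,\mathrm{cyc}(\pi).$$
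Since $d_n\ge n!/3$ for $n\ge2$, we have $\mathbb E\,\mathrm{cyc}(\pi)=O(\log n)$. So the whole cycle type and the whole set $D$ are independent up to an error $O(n^{-1/3}\log^2n)$.

Passing to $(\mathrm{cyc},|D|)$ cannot increase the distance. Both marginals of this pair equal $p_n$, by Theorem 1 with $\mathrm{Emp}=\varnothing$. This proves the first assertion.

For the second, the column decomposition writes $\Phi(T)$ as a product of as many transpositions as $T$ has 1s, namely $\mathrm{so}(T)+n-|\mathrm{Row}(T)|$. Hence
$$(-1)^{\mathrm{cyc}\,\Phi(T)}=(-1)^{\mathrm{so}(T)+|\mathrm{Row}(T)|}.$$
Put $y=q=-1$, $f=0$ and $u=1$ in (2). Then $b_0=0$, $\lambda_1=-x$, $b_1=2$ and $\lambda_2=0$, so
$$\sum_{n,c,k}(-1)^cA_n(c,k)\,x^kz^n=\frac1{1+xz^2/(1-2z)}=\sum_{k\ge0}\frac{(-x)^kz^{2k}}{(1-2z)^k}.$$
Extracting the coefficient of $x^kz^n$ completes the proof. ∎

## References

- [Bi] P. Biane, Permutations suivant le type d'excédance et le nombre d'inversions et interprétation combinatoire d'une fraction continue de Heine, *European J. Combin.* 14 (1993).
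- [B] A. Burstein, On some properties of permutation tableaux, *Ann. Comb.* 11 (2007); arXiv:math/0703004.
- [BE] A. Burstein and N. Eriksen, Combinatorial properties of permutation tableaux, *DMTCS Proc.* AJ (2008), 625–640.
- [CP] S. Cho and K. Park, Permutation statistics and weak Bruhat order in permutation tableaux of type B, arXiv:1412.6290.
- [C] S. Corteel, Crossings and alignments of permutations, *Adv. Appl. Math.* 38 (2007).
- [CK] S. Corteel and J. S. Kim, Combinatorics on permutation tableaux of type A and type B, arXiv:1006.3812.
- [CKMN] S. Corteel, J. S. Kim, O. Mandelshtam and P. Nadeau, Bijections for rhombic alternative tableaux, arXiv:2603.12700.
- [CW] S. Corteel and L. K. Williams, Tableaux combinatorics for the asymmetric exclusion process, *Adv. Appl. Math.* 39 (2007).
- [De] B. Deb, Continued fractions using a Laguerre digraph interpretation of the Foata–Zeilberger bijection and its variants, arXiv:2304.14487.
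- [Du] V. Dubach, A geometric approach to conjugation-invariant random permutations, arXiv:2402.10116.
- [F] P. Flajolet, Combinatorial aspects of continued fractions, *Discrete Math.* 32 (1980).
- [FZ] D. Foata and D. Zeilberger, Denert's permutation statistic is indeed Euler–Mahonian, *Stud. Appl. Math.* 83 (1990).
- [K] M. S. Kammoun, Monotonous subsequences and the descent process of invariant random permutations, *Electron. J. Probab.* 23 (2018).
- [N] P. Nadeau, The structure of alternative tableaux, arXiv:0908.4050.
- [SZ] A. D. Sokal and J. Zeng, Some multivariate master polynomials for permutations, set partitions, and perfect matchings, and their continued fractions, *Adv. Appl. Math.* 138 (2022).
- [SW] E. Steingrímsson and L. K. Williams, Permutation tableaux and permutation patterns, *J. Combin. Theory Ser. A* 114 (2007); arXiv:math/0507149.
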